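\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\defi}[1]{\emph{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Knotted zero sets of harmonic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to isotopy, every link in $\R^3$ is the whole zero set of a complex harmonic polynomial, and also of a complex solution of the Helmholtz equation. The same holds for every closed orientable submanifold of codimension two in $\R^n$. Moreover, every link in $\mathbb S^3$ is the link of a weakly isolated singularity of a harmonic polynomial map $\R^4\to\R^2$.
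\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

It has been known since the work of Seifert \cite{Se}, Wallace \cite{Wa} and Akbulut and King \cite{AK} that real polynomials produce all links, in two different ways. Globally, any link in $\R^3$ is isotopic to the zero set of a polynomial map
\begin{equation}\label{eq:global}
h:\R^3\longrightarrow\R^2 .
\end{equation}
Locally, any link in $\mathbb S^3$ is cut out on the small spheres $\mathbb S^3_\epsilon$ by the zero set of a polynomial germ
\begin{equation}\label{eq:local}
h:(\R^4,0)\longrightarrow(\R^2,0)
\end{equation}
with a \defi{weakly isolated} singularity. This means that, near $0$, the map $h$ has rank two at each point of $h^{-1}(0)\setminus\{0\}$. Constructive versions were given by Bode and Dennis \cite{BoD} for \eqref{eq:global} and by Bode \cite{Bo} for \eqref{eq:local}.

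The problem changes when $h$ has to satisfy a differential equation. Berry and Dennis \cite{BD} found torus knots among the nodal lines of complex solutions of the Helmholtz equation
\begin{equation}\label{eq:helm}
\Delta\psi+\psi=0,
\end{equation}
and this raised the question of which links occur. Their knots are threaded by other nodal lines. Dennis, King, Jack, O'Holleran and Padgett \cite{DKJOP} later used Milnor maps to produce optical beams in which certain fibred knots are free of such threading.

The general theory is due to Enciso and Peralta-Salas \cite{EP}. They proved that every link, and more generally every closed submanifold of codimension at least two with trivial normal bundle, is isotopic to a \emph{union of components} of the common zero set of some harmonic functions. Their method also applies to \eqref{eq:helm}, see \cite{EHP}. One builds a solution near the link, and approximates it by a global one with a Runge theorem. This approximation gives no information away from the link, so the zero set may have further components, possibly unbounded or linked with the given ones.

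There remains the question of which links are the \emph{whole} zero set of such a solution. To our knowledge it was open, and here we show that all links are. For the Laplace equation the solution can be taken to be a polynomial. In every dimension we determine the compact regular zero sets of complex solutions of both equations (Corollary \ref{cor:codim2}). We also prove that the germs \eqref{eq:local} of Akbulut and King can be chosen harmonic (Theorem \ref{th:sing}). The precise statements are in Section \ref{sec:results}.

Wallace removes unwanted zeros by adding a high power of the norm. This cannot be done here, since a positive harmonic function on $\R^n$ is constant. We work instead with polynomials which are harmonic in two of the variables. If $P$ is holomorphic in these two variables, then $\Re (P^{4k})$ is such a polynomial, and it equals $|P|^{4k}$ on the hypersurface $\{\Re P=0\}$. This is the only place where positivity is needed. The remaining terms of the Laplacian are then absorbed by a weighted homogeneity argument.

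%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Seifert data}

Manifolds and isotopies are smooth, and isotopies of compact sets are ambient. Throughout, $M\subset\R^n$, $n\geq3$, is a closed submanifold of codimension $c\geq2$. We call a zero set $h^{-1}(0)$ \defi{regular} if $0$ is a regular value of $h$.

We often use Thom's isotopy principle in the following form. Suppose that $h^{-1}(0)$ is compact and regular, and fix a compact neighbourhood of it. If $h'$ is sufficiently $C^1$-close to $h$ on this neighbourhood and has no zero outside it, then $h'^{-1}(0)$ is regular and isotopic to $h^{-1}(0)$.

\begin{definition}
A \defi{Seifert datum} for $M$ is a pair $(S,\varphi)$, where $S\subset\R^n$ is a locally closed two-sided hypersurface, without boundary and without compact components, and
$$\varphi=(\varphi_2,\dots,\varphi_c):S\longrightarrow\R^{c-1}$$
is a smooth map with regular zero set $M$, which equals $(0,\dots,0,1)$ outside a compact set $C\subset S$.
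\end{definition}

\begin{proposition}\label{prop:datum}
If $M$ is the boundary of a compact submanifold $N\subset\R^n$ with trivial normal bundle, then $M$ has a Seifert datum.
\end{proposition}

\begin{proof}
Discard the closed components of $N$, and let $N^+$ be the union of $N$ and an open exterior collar. Choose $\nu:N^+\to\R$ with $N=\{\nu\leq0\}$ and with regular zero set $M$. Using $c-2$ of the $c-1$ normal vector fields, we embed $S=N^+\times\R^{c-2}$ in $\R^n$. Let $p$ be the projection of $S$ to $\R^{c-2}$. Let $\chi:S\to[0,1]$ have compact support and be equal to $1$ near $N\times\{0\}$. Then $\varphi=(\chi p,\ \chi\nu+1-\chi)$ has the required properties.
\end{proof}

A closed oriented submanifold of codimension two in $\R^n$ bounds a compact oriented hypersurface \cite[Chapter VIII]{Ki}. Hence it has a Seifert datum.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
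\section{Tameness at infinity}

We write $\R^n=\C\times\R^{n-2}$, with coordinates $w=x+iy$ and $z$, so that $\Delta=\Delta_w+\Delta_z$. The \defi{slices} of a set $K\subset\R^n$ are the sets $K_z=\{w\mid (w,z)\in K\}$.

\begin{definition}
A function $g$ is \defi{slice-harmonic} if $\Delta_wg=0$. We denote by $\Hh$ the space of real slice-harmonic polynomials on $\R^n$.
\end{definition}

The elements of $\Hh$ are the polynomials $\Re P$ with $P\in\C[w,z]$. In particular, every real polynomial in $z$ belongs to $\Hh$.

Fix $\theta>0$. We give weight $1$ to $x$ and $y$, and weight $\theta$ to each coordinate of $z$. The \defi{$\theta$-degree} of a polynomial $g$ is the largest weight of its monomials, and $g^+$ denotes the sum of the terms of that weight.

\begin{definition}
A pair $(u,v)$ of real polynomials is \defi{$\theta$-tame} if $u^+$ and $v^+$ have no common zero in $\R^n\setminus\{0\}$.
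\end{definition}

If $(u,v)$ is $\theta$-tame, then $|u^+|+|v^+|$ has a positive minimum on the unit sphere. Using weighted polar coordinates, one deduces that $\{u=v=0\}$ is compact. It stays in a fixed compact set when the coefficients of the terms of lower weight vary in a bounded set.

\begin{example}\label{ex:tame}
Let $k,D\geq1$ be integers and let $\theta\in\{1,2\}$. The pair
$$\big(\Re w^D,\ \Re w^{4kD}+|z|^{4kD/\theta}\big)$$
belongs to $\Hh^2$ and is $\theta$-tame. Indeed, if $w^D$ is purely imaginary, then $\Re w^{4kD}=|w|^{4kD}$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Harmonic extensions}

Let $J$ be the operator on polynomials which is linear over $\C[z]$ and satisfies
$$J(w^a\bar w^b)=\frac{w^{a+1}\bar w^{b+1}}{4(a+1)(b+1)} .$$
It preserves real polynomials, it commutes with $\Delta_z$, and $\Delta_wJ$ is the identity.

\begin{definition}
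For $g\in\Hh$ and $\delta\in\R$, the \defi{$\delta$-harmonic extension} of $g$ is the finite sum
$$E_\delta g=\sum_{j\geq0}(-\delta^2J\Delta_z)^jg .$$
\end{definition}

Applying $\Delta_w+\delta^2\Delta_z$ to it gives a telescoping sum, equal to $\Delta_wg=0$. So the polynomial $(E_\delta g)(w,\delta z)$ is harmonic.

\begin{proposition}\label{prop:ext}
Let $G=(u,v_2,\dots,v_c)\in\Hh^c$ have a regular zero set, and suppose that $(u,v_c)$ is $\theta$-tame for some $\theta>1$. Then for $0<\delta\ll1$, the zero set of the harmonic polynomial map
$$h(w,z)=(E_\delta G)(w,\delta z)$$
is regular and isotopic to $G^{-1}(0)$.
\end{proposition}

\begin{proof}
The operator $J\Delta_z$ lowers weights by $2\theta-2>0$. Hence $(E_\delta u)^+=u^+$ and $(E_\delta v_c)^+=v_c^+$, and the zeros of $E_\delta G$ lie in a compact set independent of $\delta\in[0,1]$. The coefficients of $E_\delta G$ tend to those of $G$ as $\delta\to0$, so the isotopy principle applies. Finally, the map $(w,z)\mapsto(w,\delta z)$ is isotopic to the identity.
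\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The results}\label{sec:results}

\begin{theorem}\label{th:main}
Let $M\subset\R^n$, $n\geq3$, be a closed submanifold of codimension $c\geq2$ which bounds a compact submanifold with trivial normal bundle.
\begin{enumerate}
\item[\bf a)] There is a polynomial map $h:\R^n\to\R^c$ with $\Delta h=0$ whose zero set is regular and isotopic to $M$.
\item[\bf b)] There is a map $\psi:\R^n\to\R^c$ with $\Delta\psi+\psi=0$ whose zero set is regular and isotopic to $M$.
\end{enumerate}
\end{theorem}

By the maximum principle, a) has no analogue for $c=1$.

\begin{corollary}\label{cor:codim2}
For a closed submanifold $M\subset\R^n$ of codimension two, $n\geq3$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is orientable;
\item[(ii)] $M$ is isotopic to the regular zero set of a complex harmonic polynomial;
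\item[(iii)] $M$ is isotopic to the regular zero set of a complex solution of \eqref{eq:helm} on $\R^n$.
\end{enumerate}
In particular, {\rm(ii)} and {\rm(iii)} hold for every link in $\R^3$.
\end{corollary}

\begin{proof}[Proof of the Corollary]
A regular zero set has trivial normal bundle, so it is orientable. Conversely, an orientable $M$ bounds a compact oriented hypersurface, and Theorem \ref{th:main} applies.
\end{proof}

\begin{theorem}\label{th:sing}
For every link $L\subset\mathbb S^3$ there is a harmonic polynomial map $h:(\R^4,0)\to(\R^2,0)$ with a weakly isolated singularity, such that $h^{-1}(0)\cap\mathbb S^3_\epsilon$ is a transverse intersection, isotopic to $L$, for all $0<\epsilon\ll1$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary lemmas}

We use two classical approximation theorems.
\begin{itemize}
\item (Walsh \cite{Wal}) If $Y\subset\C$ is compact with connected complement, then every function harmonic near $Y$ is a uniform limit on $Y$ of harmonic polynomials.
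\item (Lax \cite{La}, Malgrange \cite{Ma}) Consider an elliptic equation with analytic coefficients on a connected non-compact analytic manifold. Let $K$ be a compact subset whose complement has no relatively compact component. Then every solution defined near $K$ is, on a smaller neighbourhood of $K$, a $C^\infty$-limit of global solutions.
\end{itemize}

We say that a compact set $K\subset\R^n$ is \defi{admissible} if all the sets $\C\setminus K_z$ are connected.

\begin{lemma}\label{lem:runge}
Let $K$ be admissible, and let $g$ be a real smooth function which is slice-harmonic near $K$. There is a compact neighbourhood of $K$ on which $g$ is a $C^2$-limit of elements of $\Hh$.
\end{lemma}

\begin{proof}
Each slice has a basis of compact neighbourhoods with connected complement. We can therefore cover the projection of $K$ to $\R^{n-2}$ by finitely many open balls $B_j$, and choose compact sets $Y_j'\subset\mathring Y_j\subset\C$, with the following properties: $\C\setminus Y_j$ is connected, $g$ is slice-harmonic near $Y_j\times\overline B_j$, and $K_z\subset\mathring Y_j'$ for $z\in\overline B_j$.

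Take $\alpha_j,\beta_j\in C_c^\infty(B_j)$ such that $\sum\alpha_j=1$ near the projection of $K$, and $\beta_j=1$ on the support of $\alpha_j$. Let $K'$ be a compact neighbourhood of $K$, so small that $\sum\alpha_j=1$ on $K'$ and that $K'_z\subset Y'_j$ for $z\in\overline B_j$.

Expand $\alpha_j(z)g(w,z)$ in a Fourier series in $z$, on a cube containing $B_j$. The series converges with all its derivatives, and its coefficients are harmonic near $Y_j$. We truncate it, approximate the coefficients by Walsh's theorem, and multiply by $\beta_j(z)$. Uniform approximation of harmonic functions on $Y_j$ implies $C^2$-approximation on $Y'_j$. Summing over $j$, we approximate $g$ in $C^2(K')$ by a finite sum $\sum a_l(z)h_l(w)$, where the $a_l$ are smooth and the $h_l$ are harmonic polynomials. It remains to approximate the $a_l$ by polynomials.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $K$ be admissible, and let $g\in C^\infty(\R^n)$ be such that $\Delta_wg$ vanishes to infinite order on $K$. Then the $2$-jet of $g$ is a uniform limit on $K$ of $2$-jets of elements of $\Hh$.
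\end{lemma}

\begin{proof}
Let $\chi_\eta$ be equal to $1$ near $K$ and supported within distance $\eta$ of $K$, with derivatives of order $m$ bounded by $O(\eta^{-m})$. By the hypothesis, $\chi_\eta\Delta_wg$ tends to $0$ in $C^\infty$ as $\eta\to0$. Its convolution $g_\eta$ with $\frac1{2\pi}\log|w|$, taken in the variable $w$, then tends to $0$ in $C^\infty$ on compact sets. The function $g-g_\eta$ is slice-harmonic near $K$, and we apply Lemma \ref{lem:runge} to it.
\end{proof}

The next lemma follows the scheme of \cite{EP}, namely a Cauchy problem followed by approximation, for the operator $\Delta_w$. This operator is not elliptic on $\R^n$, so the hypersurface must first be made non-characteristic. For this we use Gromov's directed embedding theorem \cite[\S4.5]{EM}: \emph{if the tangent plane map of an open manifold embedded in $\R^n$ is homotopic to a map into an open subset $A$ of the Grassmannian, then the embedding is isotopic to one whose tangent planes all lie in $A$.}

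\begin{lemma}\label{lem:place}
Let $(S,\varphi)$ be a Seifert datum and let $\theta>0$. After shrinking $S$ around $C$ and applying an isotopy of $\R^n$, there is a polynomial
\begin{equation}\label{eq:P}
P=w^D+(\text{terms of weight}<D)\ \in\C[w,z]
\end{equation}
such that $S$ is an open subset of $\Sigma=\{\Re P=0\}$ on which $\partial_x\Re P\neq0$.
\end{lemma}

\begin{proof}
As $S$ has no compact component, it has the homotopy type of a complex of dimension at most $n-2$. Its Gauss map $S\to\mathbb S^{n-1}$ is therefore homotopic to a constant. By the directed embedding theorem, we may assume that $S$ is transverse to $\partial/\partial x$. We shrink $S$ to a relatively compact neighbourhood of $C$, on which this isotopy is ambient. Approximating a local defining function by a polynomial, we may also assume that $S$ is real analytic.

The projection $(y,z):S\to\R^{n-1}$ is a local diffeomorphism. So each slice of $S$ is a $1$-manifold on which $y$ has no critical point, and it contains no circle. A compact subset of such a slice lies in a finite union of disjoint arcs. Hence every compact subset of $S$ is admissible.

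The hypersurface $S$ is non-characteristic for $\Delta_w$. The Cauchy--Kovalevskaya theorem gives a slice-harmonic function $g$ near $S$ with $g=0$ and $\partial_xg=1$ on $S$. We apply Lemma \ref{lem:runge} to $g$ and to a compact neighbourhood of $C$ in $S$, and obtain an approximation $\Re P_0$ of $g$. Fix an integer $D$ larger than the $\theta$-degree of $P_0$. For small $\eta>0$, the function $\Re(P_0+\eta w^D)$ is still $C^2$-close to $g$. Near $C$, its zero set is then the graph of a small function over $S$, in the direction $\partial/\partial x$. We move $S$ onto this graph and set $P=w^D+P_0/\eta$.
\end{proof}

The last lemma confines the zeros.

\begin{lemma}\label{lem:confine}
Let $\theta\in\{1,2\}$, and let $P$, $\Sigma$, $S$ and $C$ be as in Lemma \ref{lem:place}. Let $C'$ be a compact domain of $S$ which contains $C$ in its interior. Let $f:S\to\R$ be a smooth function, constant outside $C$.
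\begin{enumerate}
\item[(i)] There are elements $v\in\Hh$ arbitrarily close to $f$ in $C^2(C')$.
\item[(ii)] If $f=1$ outside $C$, one can require moreover that $v>1/2$ on $\Sigma\setminus C$, that $(\Re P,v)$ be $\theta$-tame, and that $v|_S$ have the same $1$-jet as $f$ at finitely many given points of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every compact subset $K$ of $\Sigma$ is admissible. Otherwise, the harmonic function $\Re P(\cdot,z)$ would vanish on the boundary of a bounded open set for some $z$. It would then vanish identically, contrary to \eqref{eq:P}.

Extend $f$ to $\Sigma$ by its constant value. Since $S$ is non-characteristic, the Cauchy problem
$$\Delta_wg=0,\qquad g|_S=f,\qquad \partial_xg|_S=0$$
has a formal solution along $S$. Its Taylor coefficients of positive order are supported in $C$. By Borel's lemma there is $g\in C^\infty(\R^n)$ such that $g|_\Sigma=f$ and $\Delta_wg$ vanishes to infinite order on $\Sigma$. Lemma \ref{lem:flat} applies to $g$ and to any compact $K\subset\Sigma$. This proves (i).

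For (ii), set
$$\rho=\frac1R\max\big(|P|,\ |z|^{D/\theta}\big),$$
where $R$ is so large that $\rho<1/2$ on $C'$. As $P$ is monic in $w$, the norm of $(w,z)$ is bounded by a polynomial in $\rho$. In particular $K=\Sigma\cap\{\rho\leq2\}$ is compact. Choose $v_0\in\Hh$ which is close to $f$ in $C^2(C')$ and satisfies $|v_0-f|<1/4$ on $K$. There are constants $A$ and $m$ such that $|v_0|\leq A\rho^m$ wherever $\rho\geq2$.

Consider the polynomials
$$T_k=R^{-4k}\big(\Re(P^{4k})+|z|^{4kD/\theta}\big)\in\Hh .$$
They tend to $0$ in $C^2(C')$ as $k\to\infty$. On $\Sigma$ the polynomial $P$ is purely imaginary, so $\Re(P^{4k})=|P|^{4k}$ and $T_k\geq\rho^{4k}$. Put $v=v_0+T_k$. Then $v>3/4$ on $K\setminus C$, and for large $k$ we have
$$v\geq\rho^{4k}-A\rho^m>1\qquad\text{on }\Sigma\setminus K .$$
For large $k$ we also have $v^+=T_k^+$, so $(\Re P,v)$ is $\theta$-tame by Example \ref{ex:tame}.

It remains to impose the $1$-jets. They are given by finitely many independent continuous linear forms $\lambda_j$ on $C^2(C')$. By (i), applied with a slightly larger $C$, these forms are still independent on $\Hh$. Fix a dual family $g_j\in\Hh$, and replace $v$ by
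$$v+\sum_j\lambda_j(f-v)\,g_j .$$
The coefficients $\lambda_j(f-v)$ are arbitrarily small when $v_0$ is close to $f$ and $k$ is large. The $g_j$ depend neither on $v_0$ nor on $k$. So the same estimates, with larger $A$ and $m$, give all the assertions of (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th:main}}

By Proposition \ref{prop:datum}, $M$ has a Seifert datum $(S,\varphi)$. We put it in the position given by Lemma \ref{lem:place} for $\theta=2$.

\bigskip
\noindent\textbf{First step: the harmonic polynomial.}

Let $u=\Re P$. We approximate $\varphi_2,\dots,\varphi_{c-1}$ by $v_2,\dots,v_{c-1}\in\Hh$ using Lemma \ref{lem:confine} (i), and we approximate $\varphi_c$ by $v_c\in\Hh$ using (ii). Set $G=(u,v_2,\dots,v_c)$.

Every zero of $G$ lies in $C$, because $v_c>0$ on $\{u=0\}\setminus C$. Near $C$, the function $u$ is a regular equation of $S$, and $(v_2,\dots,v_c)|_S$ is $C^1$-close to $\varphi$. So $G^{-1}(0)$ is regular and isotopic to $M$. The pair $(u,v_c)$ is $2$-tame, and Proposition \ref{prop:ext} gives a).

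\bigskip
\noindent\textbf{Second step: a wave without bounded nodal domains.}

From now on in this section, a \emph{solution} is a real solution of \eqref{eq:helm}. After a homothety and a translation, $S$ is relatively compact in the slab $\{0<x<1\}$. The Cauchy--Kovalevskaya theorem gives a solution near $S$ which vanishes on $S$, with $x$-derivative equal to $1$ there. We extend it as an odd function of $x$ to a neighbourhood of the mirror image of $S$.

We work on the cylinder $(\R/2\Z)\times\R^{n-1}$. Let $K$ be the union of a compact neighbourhood of $C$ in $S$ and of its mirror image. Each slice of $K$ lies in a finite union of disjoint arcs, so every point outside $K$ can be joined to infinity in the complement of $K$. The Lax--Malgrange theorem gives a global solution on the cylinder which approximates the local one near $K$. Let $u$ be its odd part with respect to $x$, lifted to $\R^n$.

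We now write $\Sigma=\{u=0\}$. As in Lemma \ref{lem:place}, after shrinking $S$ and moving it slightly, $S$ is an open subset of $\Sigma$ on which $du\neq0$.

As $u$ is odd and $2$-periodic in $x$, it vanishes on all the hyperplanes $x\in\Z$. So each component of $\R^n\setminus\Sigma$ lies in a slab $\{j<x<j+1\}$. On the closure of this slab, $\cos(x-j-\frac12)$ is a positive solution. The quotient of $u$ by it satisfies an elliptic equation without term of order zero. By the maximum principle, \emph{$\R^n\setminus\Sigma$ has no bounded component.}

\bigskip
\noindent\textbf{Third step: uniform approximation on $\Sigma$.}

We adapt the usual induction for theorems of Arakelyan type; compare \cite{DGO}.

For a closed ball $B$, let $\widehat B$ be the union of $B$ and of the closures of the bounded components of $\R^n\setminus(\Sigma\cup B)$. By the second step, each of these components has a boundary point in $B$. So it meets $B'\setminus(\Sigma\cup B)$, where $B'$ is a fixed open ball containing $B$. This last set is bounded and semianalytic, so it has finitely many components. Hence $\widehat B$ is compact. Choose closed balls $B_1\subset B_2\subset\cdots$ which exhaust $\R^n$, with $S\subset B_1$ and $\widehat B_j\subset\mathring B_{j+1}$. Put $\widehat B_0=\emptyset$ and
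$$K_j=\widehat B_j\cup(\Sigma\cap B_{j+2}),\qquad j\geq0 .$$

The complement of $K_j$ has no bounded component $W$. Indeed, $\Sigma$ is nowhere dense, so $W\setminus\Sigma$ would contain a bounded component of $\R^n\setminus(\Sigma\cup\widehat B_j)$, and there is none.

We claim that \emph{if $g\in C^\infty(\R^n)$ is a solution near $\widehat B_j$, then its $1$-jet is a uniform limit on $K_j$ of $1$-jets of global solutions.} To see this, let $\chi:\R^n\to[0,1]$ be a smooth function, equal to $1$ near $\Sigma\cap B_{j+2}$ and supported in a thin neighbourhood of this set. Since $\Sigma$ has measure zero, the support of $\chi$ can have arbitrarily small measure. Let $\Gamma$ be a real fundamental solution of $\Delta+1$. Both $\Gamma$ and its gradient are locally integrable, so $\Gamma*(\chi(\Delta g+g))$ is arbitrarily $C^1$-small on $B_{j+2}$. Subtracting it from $g$ gives a solution near $K_j$, and the Lax--Malgrange theorem proves the claim.

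Now let $f\in C^\infty(\R^n)$ and $\eta>0$. We define global solutions $f_1,f_2,\dots$ by induction. Put $g_0=f$, and for $j\geq1$ put
$$g_j=\chi_jf_j+(1-\chi_j)f,$$
where $\chi_j:\R^n\to[0,1]$ is smooth, equal to $1$ near $\widehat B_j$, and supported in $B_{j+1}$. By the claim, we can choose $f_{j+1}$ whose $1$-jet is within $2^{-j-1}\eta$ of that of $g_j$ on $K_j$. By induction,
$$|f_j-f|\leq(1-2^{-j})\eta\qquad\text{on }\Sigma\cap B_{j+1}.$$
Moreover $g_j=f_j$ near $B_j$. So the $f_j$ converge in $C^1$ on compact sets to a global solution $v$. It satisfies $|v-f|\leq\eta$ on all of $\Sigma$, and its $1$-jet is within $\eta$ of that of $f$ along $S$.

We extend each $\varphi_i$ to $\Sigma$ by its constant value, and then to a smooth function on $\R^n$. Applying the above to these functions, we obtain solutions $v_2,\dots,v_c$. For small $\eta$ we have $v_c>0$ on $\Sigma\setminus C$. As in the first step, the zero set of $\psi=(u,v_2,\dots,v_c)$ is regular and isotopic to $M$. This proves b). \qed

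%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th:sing}}

We use coordinates $(w,z,t)\in\C\times\R\times\R$. The link of a weighted homogeneous map always has a symmetry of order two, which has to be broken. As in \cite{Bo}, we start from a weighted homogeneous map whose link is singular, and resolve the singular points with terms of higher weight. As in \cite{AK}, an odd power of $t$ removes the zeros on one side of the hyperplane $t=0$.

\bigskip
\noindent\textbf{First step: a pinched Seifert surface.}

We regard $L$ as a link in $\R^3$, with coordinates $(w,s)$. Let $N$ be a connected Seifert surface of $L$, and let $S$ be the union of $N$ and an open collar. Since $N$ is a disc with bands attached, there is a function $f:S\to\R$, equal to $1$ outside a compact set $C$, such that:
\begin{enumerate}
\item[(1)] the critical points of $f$ on $f^{-1}(0)$ are non-degenerate saddles $q_1,\dots,q_m$, one in each band;
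\item[(2)] for small $\eta>0$, the surface $\{f\leq\eta\}$ is isotopic to $N$, and $\{f\leq-\eta\}$ is a disc.
\end{enumerate}
The proof of Lemma \ref{lem:place} involves only $S$ and $C$. We apply it with $\theta=1$, and set $u=\Re P$.

The function $s$ has no critical point on $S$. Near $q_i$ the set $\{f\leq0\}$ consists of two opposite sectors, so the minimum of $s$ on $\{f\leq0\}$ is attained only at regular points of $f^{-1}(0)$. Composing $f$ with a small isotopy of $S$, which pushes one such point downwards, we can assume that:
\begin{enumerate}
\item[(3)] this minimum is attained at a single point $p$, and $p$ is a non-degenerate critical point of $s$ on the regular part of $f^{-1}(0)$.
\end{enumerate}

Let $v\in\Hh$ be given by Lemma \ref{lem:confine} (ii), with the same $1$-jets as $f$ at the $q_i$. Properties (1)--(3) are stable under $C^2$-small perturbations which preserve these $1$-jets. So they hold for $v|_S$, with a nearby point $p$. We translate the coordinate $s$ so that $s(p)=0$; this does not change $u^+$ or $v^+$. Near $p$ there are then coordinates $(\xi,s)$ on $S$ in which
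\begin{equation}\label{eq:p}
v=a\cdot(\xi^2-s),\qquad a>0 ,
\end{equation}
where $a$ is a smooth function.

\bigskip
\noindent\textbf{Second step: definition of the map.}

Let $D$ and $D'$ be the degrees of $u$ and $v$. The expressions
\begin{align*}
U&=t^{5D}\,u\Big(\frac w{t^5},\frac{z^2}{t^5}\Big),\\
V&=t^{5D'}\Big(v\Big(\frac w{t^5},\frac{z^2}{t^5}\Big)-z-t^3\Big)
\end{align*}
are polynomials on $\R^4$, and they are harmonic in $w$. We define
$$h=(h_1,h_2)=(E_1U,E_1V),\qquad E_1=\sum_{j\geq0}\big(-J(\partial_z^2+\partial_t^2)\big)^j .$$
This is a harmonic polynomial map.

Give the weights $10,5,2$ to $w,z,t$. Then $U$ is homogeneous of weight $10D$. The three terms of $V$ have weights $10D'$, $10D'+5$ and $10D'+6$. The operators $J\partial_z^2$ and $J\partial_t^2$ raise weights by $10$ and by $16$. In particular $h(0)=0$.

On the hyperplane $t=0$, the parts of lowest weight of $h_1$ and $h_2$ are $u^+(w,z^2)$ and $v^+(w,z^2)$. By tameness they vanish together only at the origin. Using weighted polar coordinates, we find a constant $A$ such that all zeros of $h$ near the origin satisfy
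\begin{equation}\label{eq:cusp}
|w|\leq A|t|^5,\qquad |z|\leq A|t|^{5/2}.
\end{equation}

\bigskip
\noindent\textbf{Third step: the equations on a small sphere.}

On the half-space $\pm t>0$, we put
$$t=\pm r^2,\qquad w=t^5\omega,\qquad z=r^5\zeta,\qquad r>0 .$$
The pair $(\omega,\zeta)$ is a chart, with values in $\R^3$, on the corresponding open hemisphere of $\mathbb S^3_\epsilon$. By \eqref{eq:cusp}, the zeros of $h$ lie in a bounded part of this chart, independent of $\epsilon$. The equation of the sphere is
$$r^4\big(1+r^6\zeta^2+r^{16}|\omega|^2\big)=\epsilon^2 ,$$
so $r=\sigma+O(\sigma^7)$, where $\sigma=\sqrt\epsilon$. Hence, on the sphere,
\begin{align*}
t^{-5D}h_1&=u(\omega,\pm\zeta^2)+O(\sigma^{10}),\\
t^{-5D'}h_2&=v(\omega,\pm\zeta^2)-\sigma^5\zeta\mp\sigma^6+O(\sigma^{10}).
\end{align*}
The error estimates hold on compact sets, with all derivatives in $(\omega,\zeta)$.

Let $S_\pm$ be the inverse image of $S$ under $(\omega,\zeta)\mapsto(\omega,\pm\zeta^2)$, and let $v_\pm:S_\pm\to\R$ be the pull-back of $v$. As $\sigma\to0$, the zeros of $h$ accumulate only on the compact set $v_\pm^{-1}(0)$. Since $\partial_xu\neq0$ on $S$, the function $u(\omega,\pm\zeta^2)$ is a regular equation of $S_\pm$. So the equation $h_1=0$ defines a graph of size $O(\sigma^{10})$ over a compact neighbourhood of $\{v_\pm\leq0\}$ in $S_\pm$. On this graph, the equation $h_2=0$ becomes $F_\pm=0$, where
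$$F_\pm=v_\pm-\sigma^5\zeta\mp\sigma^6+O(\sigma^{10}).$$

Let $q$ be a non-degenerate critical point of $v_\pm$ with $v_\pm(q)=0$. Then $F_\pm$ has a unique critical point near $q$. It lies at distance $O(\sigma^5)$ from $q$, and its critical value is
\begin{equation}\label{eq:value}
-\sigma^5\zeta(q)\mp\sigma^6+O(\sigma^{10}).
\end{equation}
We denote again by $p$ the point of $S_\pm$ which lies over $p$.

\bigskip
\noindent\textbf{Fourth step: identification of the link.}

Suppose first that $t<0$. Then $s=-\zeta^2\leq0$. By (3), the function $v_-$ is positive except at $p$. By \eqref{eq:p}, we have $v_-=a\cdot(\xi^2+\zeta^2)$ near $p$, so $p$ is a non-degenerate minimum. The value \eqref{eq:value} is $\sigma^6+O(\sigma^{10})>0$. So $h$ has no zero on this hemisphere.

Suppose now that $t>0$. The set $\{v_+\leq0\}$ consists of two copies of $S\cap\{v\leq0\}$: an upper one, on which $\zeta=\sqrt s$, and a lower one, on which $\zeta=-\sqrt s$. They meet only at $p$, where $v_+=a\cdot(\xi^2-\zeta^2)$. Thus the critical points of $v_+$ on its zero level are non-degenerate saddles: the point $p$, and an upper and a lower copy of each $q_i$.

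The value \eqref{eq:value} is negative at $p$ and at the upper copies of the $q_i$. It is positive at the lower copies. In particular $0$ is a regular value of $F_+$. So $h|_{\mathbb S^3_\epsilon}$ has a regular zero set for all small $\epsilon$, which gives transversality and shows that the singularity is weakly isolated.

By the Morse lemma with parameters, the surface $\{F_+\leq0\}$ is obtained from $\{v_+\leq0\}$, up to a small isotopy, in the following way. At a saddle with negative critical value the two sectors are joined by a band, and at a saddle with positive critical value they are separated. By (2), the upper copy becomes a surface isotopic to $N$, since $s\mapsto\sqrt s$ is an increasing diffeomorphism of $]0,\infty[$. The lower copy becomes a disc. These two surfaces are joined by a single band at $p$.

Shrinking the disc and the band inside $S_+$, we see that $\{F_+\leq0\}$ is isotopic to $N$. Its boundary $h^{-1}(0)\cap\mathbb S^3_\epsilon$ is therefore isotopic to $L$ in the chart $(\omega,\zeta)$. If this chart reverses the orientation of $\mathbb S^3_\epsilon$, we compose $h$ with a reflection of $\R^4$. This ends the proof. \qed

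%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example}

For some links one can write down a tame pair directly. Let $D\geq5$, and set
$$\gamma(z)=z^3-\frac z4+i(2-8z^2),\qquad P=w^D+\gamma(z),$$
$$u=\Re P,\qquad v=-\Re(P^2)+z^8-1 .$$
For $\theta=D/4>1$ we have $u^+=\Re w^D$ and $v^+=-\Re w^{2D}+z^8$. Where $u^+$ vanishes, $v^+=|w|^{2D}+z^8$. So $(u,v)$ is $\theta$-tame.

The map $(w,z)\mapsto(P,z)$ is the $D$-fold cyclic covering of $\C\times\R$ branched along the graph of $\gamma$. The set $\{u=v=0\}$ is the inverse image of the plane oval
$$O=\big\{(i\tau,z)\ \big|\ \tau^2+z^8=1\big\} .$$
The graph of $\gamma$ meets the plane of $O$ three times: inside $O$ for $z=\pm\frac12$, and outside $O$ for $z=0$. It is disjoint from $O$, so $\{u=v=0\}$ is regular.

The projection to the $(\tau,z)$-plane shows $O$ and the graph, closed up at infinity, as the alternating four-crossing diagram of the $(2,4)$ torus link. Hence $O$ is the closure of a half twist on two strands whose axis is the branch line. Its inverse image is the closure of $D$ half twists, which is the $(2,D)$ torus link up to mirror image.

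Take $D=5$. By Proposition \ref{prop:ext}, for small $\delta>0$ the two harmonic polynomials $(E_\delta u)(w,\delta z)$ and $(E_\delta v)(w,\delta z)$, of degrees $5$ and $10$, vanish together on a cinquefoil knot and nowhere else in $\R^3$.

In this example, as in the proof of Theorem \ref{th:main} a), the real and imaginary parts have different degrees. This is harmless because $E_\delta$ is a real operator. For the paraxial equation $\Delta_w\psi+i\partial_z\psi=0$ the corresponding operator mixes the two parts, and our proof does not apply. Note also that Theorem \ref{th:main} b) gives no bound on the growth of $\psi$. Is every link the whole nodal set of a polynomial paraxial beam, or of a bounded solution of the Helmholtz equation?

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
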